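\documentclass{amsart}

\usepackage{amssymb,enumerate}
\theoremstyle{plain}
\newtheorem{Thmf}{Th\'eor\`eme}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Free Projections And Kadison--Singer Algebras]
{Free Projections Need Not Define A Kadison--Singer Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Gamma_n$ be the free product of $n$ groups of order two, let
$P_1,\dots,P_n$ be the free projections of trace $1/2$ attached to its
generators, and let $\mathcal A_n$ be the algebra of bounded operators
on $L^2(\Gamma_n)$ which leave the range of each $P_j$ invariant.  Ge
and Yuan asked whether $\mathcal A_n$ is a Kadison--Singer algebra,
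that is, whether it is maximal among the reflexive algebras with its
diagonal, and they proved that it is when $n=3$.  We show that the
answer is negative for $16\le n\le\infty$.  The cases $4\le n\le 15$
are not decided here.

\begin{center}
\textbf{Projections libres et alg\`ebres de Kadison--Singer}
\end{center}

\textbf{R\'esum\'e } --
Ge et Yuan ont demand\'e si l'alg\`ebre r\'eflexive d\'efinie par $n$
projections libres de trace $1/2$ est une alg\`ebre de
Kadison--Singer.  Nous montrons que ce n'est pas le cas pour
$16\le n\le\infty$.
\end{abstract}

\keywords{reflexive algebra, free projections, unbounded operator,
finite rank}

\subjclass{Primary: 47L75; Secondary: 46L10, 46L54, 47A15}

\maketitle

\textbf{Version fran\c{c}aise abr\'eg\'ee } --
Notons $\Gamma_n$ le produit libre de $n$ groupes d'ordre deux, $W_n$
son alg\`ebre de von Neumann et $P_1,\dots,P_n$ les projections libres
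associ\'ees aux g\'en\'erateurs.  Soit $\mathcal A_n$ l'alg\`ebre des
op\'erateurs born\'es sur $L^2(\Gamma_n)$ qui laissent invariante
l'image de chaque $P_j$.  Ge et Yuan \cite{gy2} ont montr\'e que
$\mathcal A_3$ est maximale parmi les alg\`ebres r\'eflexives de
m\^eme diagonale, et ont pos\'e la question pour $n$ quelconque.
\begin{Thmf}
Pour $16\le n\le\infty$, il existe un op\'erateur born\'e
$T\notin\mathcal A_n$ de carr\'e nul tel que les projections
invariantes \`a la fois par $\mathcal A_n$ et par $T$ engendrent
$W_n$.  Ainsi $\mathcal A_n$ n'est pas une alg\`ebre de
Kadison--Singer.
\end{Thmf}

\section{Introduction} \label{Sintroduction}

Let $H$ be a complex Hilbert space and let $\mathcal B(H)$ be the
algebra of its bounded operators.  We identify a projection with its
range, so for $A\in\mathcal B(H)$ and projections $p,q$, the formula
$Ap\subseteq q$ means that $A$ maps the range of $p$ into the range of
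$q$.  For a set $\mathcal S$ of projections and a set $\mathcal T$ of
bounded operators, put
\[
\Alg\mathcal S=\{A\mid Ap\subseteq p\text{ for all }p\in\mathcal S\},
\qquad
\Lat\mathcal T=\{p\mid Ap\subseteq p\text{ for all }A\in\mathcal T\}.
\]
Algebras and lattices which arise in this way are called reflexive.
The diagonal of $\mathcal A=\Alg\mathcal S$ is
$\mathcal A\cap\mathcal A^*$, and this is the commutant $\mathcal S'$.
Following Ge and Yuan \cite{gy1}, a reflexive algebra is a
\emph{Kadison--Singer algebra} if no larger reflexive algebra has the
same diagonal.  Equivalently, no proper reflexive sublattice of
$\Lat\mathcal A$ generates the same von Neumann algebra as
$\Lat\mathcal A$.

Suppose $2\le n\le\infty$ and let $\Gamma_n$ be the free product of
$n$ groups of order two, with generators $g_1,g_2,\dots$.  Let $W_n$
be the von Neumann algebra generated by the left action of $\Gamma_n$
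on $L^2(\Gamma_n)$, and let $\tau$ be its canonical trace.  For
$n\ge3$ it is a factor.  The projections $P_j=(1+g_j)/2$ have trace
$1/2$, are freely independent, and generate $W_n$.  Set
\[
\mathcal A_n=\Alg\{P_1,P_2,\dots\},\qquad
\mathcal L_n=\Lat\mathcal A_n .
\]
The diagonal of $\mathcal A_n$ is $W_n'$, consequently
$\mathcal L_n\subseteq W_n$.

In \cite{gy2}, Ge and Yuan asked whether $\mathcal A_n$ is a
Kadison--Singer algebra and what $\mathcal L_n$ is.  For $n=2$ the
lattice $\{0,P_1,P_2,1\}$ is reflexive by a theorem of Halmos
\cite{halmos}, and the first question has a positive answer.  The main
result of \cite{gy2} is that the answer is also positive for $n=3$,
and that $\mathcal L_3\setminus\{0,1\}$ is a two-dimensional sphere of
projections of trace $1/2$.  Hou and Yuan \cite{houyuan} extended this
to double triangle lattices in finite von Neumann algebras, and the
metric on the sphere has recently been studied by Yuan \cite{yuan}.
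All of these results concern at most three projections, and we know of
no $n\ge4$ for which the first question has been decided.  We shall
prove
\begin{Thm} \label{Tmain}
Let $16\le n\le\infty$.  Then there is a bounded operator
$T\notin\mathcal A_n$ with $T^2=0$ such that the reflexive lattice
$\{Q\in\mathcal L_n\mid TQ\subseteq Q\}$ generates $W_n$.  In
particular $\mathcal A_n$ is not a Kadison--Singer algebra.
\end{Thm}
The number 16 comes from the method, and we do not know what happens
for $4\le n\le15$.

The operator $T$ intertwines two copies of the system of five free
projections, one on a quotient of $L^2(\Gamma_n)$ and the other on a
subspace.  The copies will be free from each other, so that no nonzero
element of $W_n$ intertwines them.  For $i\ge6$, the $T$-invariant
members of $\mathcal L_n$ determine $P_i$ up to just such an
intertwiner, and therefore they determine $P_i$.

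The construction needs members of $\mathcal L_n$ whose trace is not
$1/2$.  These come from the spectral idempotents of an unbounded
operator, in the sense of Haagerup and Schultz \cite{hs2}.  As in
\cite{hs2}, the idempotents are limits of Riemann sums for the Riesz
integral; we give a direct proof of convergence for the one operator
which we use.  The description of invariant subspaces as graphs of
affiliated operators is taken from \cite{fhr,gy2,houyuan}.  We also
carry a commutation condition through sums, products and inverses of
affiliated operators, as Linnell \cite{linnell} does for commutators
of finite rank.

Theorem \ref{Tmain} would be of little interest if $\mathcal L_n$
contained every projection of $W_n$.  The next result shows that this
never happens.  It also shows that for finite $n$, maximality cannot
fail because of an operator which leaves the $P_j$ invariant up to
finite rank.
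\begin{Prop} \label{Pmain}
Let $2\le n\le\infty$.
\begin{enumerate}[\normalfont (i)]
\item If $n\ge5$, then $\mathcal L_n$ contains projections of every
trace in $[0,1]$.

\item If $Q$ and $1-Q$ both belong to $\mathcal L_n$, then $Q=0$ or
$Q=1$.

\item Suppose $n$ is finite and $\mathcal B\supseteq\mathcal A_n$ is
an algebra of bounded operators with
$\mathcal B\cap\mathcal B^*=W_n'$.  If $A\in\mathcal B$ and
$(1-P_j)AP_j$ has finite rank for every $j$, then $A\in\mathcal A_n$.
\end{enumerate}
\end{Prop}
Parts (ii) and (iii) use the projections onto half-trees.  They are
the analogue for $\Gamma_n$ of the Fredholm module of a free group
\cite[section IV.5]{connes}, whose commutators of finite rank were
studied in \cite{duchreut,linnell}.

\section{Notation, Terminology and Assumed Results} \label{Snotation}

In this section $M$ is a von Neumann algebra with a faithful normal
tracial state $\tau$.  Representations are normal and unital, and
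$W^*(\mathcal S)$ is the von Neumann algebra generated by
$\mathcal S$.  The projections of $M$ form a modular lattice in which
\[
\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q).
\]
When we speak of freeness or of distributions in a corner $pMp$, we
use the normalized trace of that corner.

We write $U(M)$ for the $*$-algebra of closed densely defined
operators affiliated to $M$.  Its elements act in every representation
of $M$, and its sum and product are the closures of the usual sum and
product.  An element is invertible if and only if it is injective.
The rank $\rk x$ is the trace of the range projection of $x$.  For
$t\ge0$ put
\[
\mu_t(x)=\inf\{\|xp\|\mid p\in M\text{ a projection},\
\tau(1-p)\le t\}.
\]
Then $\mu_{s+t}(x+y)\le\mu_s(x)+\mu_t(y)$ and
$\mu_{s+t}(xy)\le\mu_s(x)\mu_t(y)$ \cite[lemma 2.5]{fk}.  With
$d(x,y)=\inf\{t>0\mid\mu_t(x-y)\le t\}$ we obtain a complete metric on
$U(M)$, which defines convergence in measure.  For this convergence
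the $*$-algebra operations are continuous and the rank is lower
semicontinuous.  A norm bounded sequence which converges in measure
converges strongly in every representation.

The first lemma follows from the distribution of $pqp$, which is
computed in \cite[example 3.6.7]{vdn}.
\begin{Lem} \label{Ltwo}
Let $p,q\in M$ be free projections with $\tau(p)+\tau(q)\le1$.
\begin{enumerate}[\normalfont (i)]
\item $p\wedge q=0$, and if $\tau(p)+\tau(q)<1$, then $\|pq\|<1$.

\item If $\tau(p)+\tau(q)=1$, then on $(0,1]$ the distribution of
$pqp$ has a density which is at most $1/(2\pi\sqrt{x(1-x)})$, with
equality when $\tau(p)=1/2$.
\end{enumerate}
\end{Lem}

An invertible $x\in U(M)$ is \emph{$R$-diagonal} if in its polar
decomposition $x=u|x|$, the unitary $u$ is a Haar unitary which is
$*$-free from $|x|$.  We write $\boxplus$ and $\boxtimes$ for additive
and multiplicative free convolution \cite{bv}.  The following is
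proved in \cite[section 3]{hs1}.
\begin{Lem} \label{LRdiag}
Let $x,y\in U(M)$ be $*$-free, invertible and $R$-diagonal.  Then
$x^{-1}$, $xy$ and $x^m$ $(m\ge1)$ are $R$-diagonal, and so is $x+y$
if it is invertible.  The symmetrized distribution of $|x+y|$ is the
additive free convolution of those of $|x|$ and $|y|$.  The
distribution of $|xy|^2$ is the multiplicative free convolution of
those of $|x|^2$ and $|y|^2$, and the distribution of $|x^m|^2$ is the
$m$th multiplicative free convolution power of that of $|x|^2$.
\end{Lem}

Let $\nu$ be the distribution of $\tan^2\theta$, where $\theta$ is
uniform on $(0,\pi/2)$.  Thus $\nu$ is the distribution of the square
of a standard Cauchy variable, and it is invariant under
$x\mapsto1/x$.  The additive free convolution of the standard Cauchy
law with itself is its dilation by 2 \cite{bv}.  The next formula is
also in \cite[section 5]{hs1}.
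\begin{Lem} \label{Lnu}
For $N\ge1$ and $v>0$ we have
$\int(1+vx)^{-1}\,d\nu^{\boxtimes N}(x)=(1+v^{1/(N+1)})^{-1}$.
\end{Lem}
\begin{proof}
For $N=1$ this is an elementary integral.  If we write the left hand
side as $1+t$, then the $S$-transform of $\nu^{\boxtimes N}$ at $t$ is
by definition $-v(1+t)/t$.  The case $N=1$ therefore gives
$S_\nu(t)=-t/(1+t)$.  The $S$-transform is multiplicative for
$\boxtimes$ \cite{bv}, so in general $v=(-t/(1+t))^{N+1}$, which is
the stated formula.
\end{proof}

Suppose $M$ is represented on a Hilbert space $K$ and $p,q\in M$ are
projections.  We regard $x\in qU(M)p$ as a closed operator from $pK$
to $qK$.  For $A\in\mathcal B(pK)$ and $B\in\mathcal B(qK)$, say that
$x$ \emph{carries $A$ to $B$} if the graph of $x$ is invariant under
$A\oplus B$.
\begin{Lem} \label{Lcarry}
The elements which carry $A$ to $B$ form a subspace which is closed
for convergence in measure.  If $x$ carries $A$ to $B$ and $y$ carries
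$B$ to $C$, then $yx$ carries $A$ to $C$.  If $x$ carries $A$ to $B$
and has an inverse in $pU(M)q$, then the inverse carries $B$ to $A$.
\end{Lem}
\begin{proof}
The graphs of the usual sum and product are clearly invariant, hence
so are their closures.  The graph of the inverse is the graph of $x$
with its coordinates exchanged.  The projection onto the graph of $x$
is a $2\times2$ matrix whose entries are $(p+x^*x)^{-1}$,
$x(p+x^*x)^{-1}$, the adjoint of this, and $x(p+x^*x)^{-1}x^*$.  By
the resolvent identity these are continuous in measure.  Thus
convergence in measure implies strong convergence of the graph
projections, and invariance passes to strong limits.
\end{proof}

\section{Proofs} \label{Sproofs}

We begin inside $W_5$.  Call a projection $Q\in W_5$ \emph{natural} if
in every representation of $W_5$ it is invariant under each bounded
operator which leaves $P_1,\dots,P_5$ invariant.  Joins and meets of
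natural projections are natural.  By considering the direct sum of two
representations $\alpha$ and $\beta$, we see that for a natural $Q$
and a bounded operator $Y$ between the two spaces,
\begin{equation} \label{Enatural}
Y\alpha(P_j)\subseteq\beta(P_j)\text{ for }1\le j\le5
\quad\text{implies}\quad Y\alpha(Q)\subseteq\beta(Q).
\end{equation}
Our first aim is to produce natural projections of arbitrary trace.

Put $V=1-P_1$.  By Lemma \ref{Ltwo}, two distinct $P_j$ have meet 0
and join 1.  Hence for $2\le j\le5$ there is $z_j\in P_1U(W_5)V$ such
that, in every representation, the range of $P_j$ is
$\{z_j\xi+\xi\mid\xi\in\dom z_j\}$.  The differences $z_i-z_j$ with
$i\ne j$ have inverses in $VU(W_5)P_1$, so we may define
\[
w=(z_2-z_3)^{-1}(z_4-z_5)\in U(VW_5V).
\]
In the next two lemmas, $\tau$ and $\rk$ are normalized for the corner
$VW_5V$, and we write 1 for its identity $V$.

\begin{Lem} \label{Lw}
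For each $m\ge1$ the operator $w^m$ is $R$-diagonal, and $|w^m|^2$ has
distribution $\nu^{\boxtimes2m}$.
\end{Lem}
\begin{proof}
Let $B=\M_2(\mathbb C)\otimes L^\infty(\mathbb T)$, and embed $W_5$ in
the tracial free product $B*W^*(P_2,\dots,P_5)$ by identifying $P_1$
with the matrix unit $e_{11}$.  This free product has the form
$\M_2(\mathbb C)\otimes N$, and $z_j=e_{12}\otimes\zeta_j$ with
$\zeta_j$ invertible in $U(N)$.  The algebras $B$ and
$\M_2(\mathbb C)*W^*(P_j)$, $2\le j\le5$, are free with amalgamation
over $\M_2(\mathbb C)$, so their intersections with $N$ are free.
Therefore the $\zeta_j$ and the canonical Haar unitary
$v\in L^\infty(\mathbb T)$ are $*$-free.

The conjugate of $P_j$ by the unitary $\operatorname{diag}(v,1)\in B$
is again a projection of trace $1/2$ which is free from $B$.  It
follows that $\zeta_j$ has the same $*$-distribution as $v\zeta_j$,
and so it is $R$-diagonal.  Also $VP_jV=(1+z_j^*z_j)^{-1}$, which has
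the arcsine distribution by Lemma \ref{Ltwo}(ii).  Thus $|\zeta_j|^2$
has distribution $\nu$.

Set $a=(\zeta_2-\zeta_3)/2$ and $b=(\zeta_4-\zeta_5)/2$.  These are
$*$-free, and Lemma \ref{LRdiag} shows that they are $R$-diagonal and
that $|a|^2$, $|a^{-1}|^2$ and $|b|^2$ have distribution $\nu$.  Since
$w=e_{22}\otimes a^{-1}b$, another application of Lemma \ref{LRdiag}
gives the result.
\end{proof}

We can now construct the spectral idempotents of $w$ for discs about
the origin.
\begin{Lem} \label{Lidem}
Let $r>0$.  The operators $1-(w/r)^m$ are invertible, and as $m$ tends
to infinity through the powers of $2$, their inverses converge in
measure to an idempotent $e(r)$ of rank $r/(1+r)$.  If $r<r'$, then
$e(r)e(r')=e(r')e(r)=e(r)$.
\end{Lem}
\begin{proof}
Write $x=(w/r)^m=uh$, where $h=|x|$.  By Lemma \ref{Lw}, $x$ is
$R$-diagonal, so its eigenspaces for the eigenvalues of modulus one
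all have the same trace.  They are independent, hence they are all
zero.  In particular $1\pm x$ are invertible.

By Lemmas \ref{Lnu} and \ref{Lw}, for $s>0$ we have
\[
\phi(s):=\tau\bigl(s^2(s^2+h^2)^{-1}\bigr)
=\bigl(1+(s^2r^{2m})^{-1/(2m+1)}\bigr)^{-1}.
\]
The function $t\mapsto(1+e^{-t})^{-1}$ has Lipschitz constant $1/4$,
so $\phi(2m)-\phi(1/2m)\le\log(2m)/(2m+1)$.  The function of $h$ whose
trace is this difference is nonnegative, and is at least $3/5$ on
$[1/m,m]$.  Therefore
\[
\delta:=\tau(1_{[1/m,m]}(h))\le\log(2m)/m .
\]
Put $\epsilon=m^{-1/3}$, and take $m$ so large that
$\delta\le\epsilon<1/2$ and $4/m\le\epsilon$.

Let $k=1_{[0,1]}(h)$, $\gamma=(1+h^2)^{-1/2}$ and $\sigma=h\gamma$.
On the complement of $1_{[1/m,m]}(h)$, both $\gamma-k$ and
$\sigma-(1-k)$ have norm at most $1/m$.  As
$\tau(\gamma^2)=\phi(1)$, this shows that $\tau(k)\to r/(1+r)$ when
$m\to\infty$.  Define
\[
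D_\pm=\gamma\pm u\sigma=(1\pm x)\gamma,\qquad d_\pm=k\pm u(1-k).
\]
Then $(1\pm x)^{-1}=\gamma D_\pm^{-1}$, and
\begin{equation} \label{Eclose}
\mu_\epsilon(\gamma-k)\le1/m,\qquad
\mu_\epsilon(D_\pm-d_\pm)\le2/m .
\end{equation}

We have $d_\pm^*d_\pm=1\pm(c+c^*)$, where $c=ku(1-k)$.  Now
$cc^*=kk_1k$, where $k_1=u(1-k)u^*$ is free from $k$ and
$\tau(k)+\tau(k_1)=1$.  By Lemma \ref{Ltwo}, $d_\pm$ is invertible and
\[
\tau(1_{[0,\epsilon]}(|d_\pm|))
\le\tau(1_{[1-2\epsilon^2,1]}(cc^*))
\le\pi^{-1}\arcsin(\sqrt2\,\epsilon)\le\epsilon .
\]
Thus $\mu_\epsilon(d_\pm^{-1})\le1/\epsilon$.  Furthermore $D_\pm$ is
bounded below by $\epsilon-2/m\ge\epsilon/2$ on the meet of
$1_{(\epsilon,\infty)}(|d_\pm|)$ with $1-1_{[1/m,m]}(h)$.  This meet
has trace at least $1-2\epsilon$, so
$\mu_{2\epsilon}(D_\pm^{-1})\le2/\epsilon$.  Combining these bounds
with \eqref{Eclose} and the identity
\[
\gamma D_\pm^{-1}-kd_\pm^{-1}
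=(\gamma-k)D_\pm^{-1}+kd_\pm^{-1}(d_\pm-D_\pm)D_\pm^{-1},
\]
we find that $\mu_{7\epsilon}$ of the left hand side is at most
$2/(m\epsilon)+4/(m\epsilon^2)\le7\epsilon$.

Since $d_-=d_+(2k-1)$, the two operators $kd_\pm^{-1}$ are equal.
Call their common value $f_m$.  It has rank $\tau(k)$, and it is an
idempotent because $d_+k=k$.  We have proved that
\[
d\bigl((1\pm x)^{-1},f_m\bigr)\le7m^{-1/3}.
\]
Let $e_m=(1-x)^{-1}$.  Then
$e_{2m}=\bigl((1-x)^{-1}+(1+x)^{-1}\bigr)/2$, and so
$d(e_{2m},e_m)\le14m^{-1/3}$.  This is summable over the powers of 2,
hence $e_m$ and $f_m$ converge along them to a common limit $e(r)$,
which is an idempotent.  Lower semicontinuity gives
$\rk e(r)\le r/(1+r)$ and $\rk(1-e(r))\le1/(1+r)$.  These two ranks
have sum 1, so both inequalities are equalities.

For the last statement put $\lambda=(r/r')^m$, and pass to the limit
in
\[
(1-\lambda)(1-x)^{-1}(1-\lambda x)^{-1}
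=(1-x)^{-1}-\lambda(1-\lambda x)^{-1},
\]
noting that the two factors on the left commute.
\end{proof}

Next we turn these idempotents into natural projections.
\begin{Lem} \label{Lnatural}
\begin{enumerate}[\normalfont (i)]
\item There are natural projections of every trace in $[0,1]$.

\item There are natural projections $E\le F$ with $\tau(E)=1/4$ and
$\tau(F)=3/4$.

\item For each $m\ge1$ there are $2m$ natural projections, each of
trace $1/2m$, whose join is $1$.
\end{enumerate}
\end{Lem}
\begin{proof}
Fix a representation of $W_5$ and a bounded operator $A$ which leaves
$P_1,\dots,P_5$ invariant.  Let $A_1$ and $A_2$ be the compressions of
$A$ to $P_1$ and $V$.  Invariance of $P_1$ and $P_j$ tells us that for
$\xi\in\dom z_j$, we have $A_2\xi\in\dom z_j$ and
\[
z_jA_2\xi=A_1z_j\xi+P_1A\xi .
\]
Subtracting two of these equations and taking closures, we see that
$z_i-z_j$ carries $A_2$ to $A_1$.  By Lemma \ref{Lcarry}, $w$ and
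$e(r)$ carry $A_2$ to itself.

Set $e(0)=0$ and $e(\infty)=V$, and let $f=e(r')-e(r)$, where
$0\le r<r'\le\infty$.  Then $f$ is an idempotent.  Its range
projection $K_f$ is the kernel projection of $V-f$ in the corner, so
it is invariant under $A_2$.  Therefore $P_1+K_f$ is invariant under
$A$, and we deduce that
\[
P_1+K_f,\qquad P_2\wedge(P_1+K_f),\qquad P_3\wedge(P_1+K_f)
\]
are natural.  If $f$ has rank $t$ in the corner, then their traces in
$W_5$ are $(1+t)/2$, $t/2$ and $t/2$.  This proves (i).  For (ii),
take $F=P_1+K_{e(1)}$ and $E=P_2\wedge F$.

For (iii), use Lemma \ref{Lidem} to write $V=f_1+\dots+f_m$, where
each $f_i$ is an idempotent of the above form and of rank $1/m$.  Put
$L_i=P_2\wedge(P_1+K_{f_i})$.  By the modular law
$L_i\vee P_1=P_1+K_{f_i}$, hence $P_1\vee\bigvee_iL_i=1$.  Thus
$\bigvee_iL_i$ has trace at least $1/2$ and must equal $P_2$.  The
same construction gives $m$ projections with join $P_3$, and
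$P_2\vee P_3=1$.
\end{proof}

The next lemma produces five free projections on a subquotient.
\begin{Lem} \label{Linduced}
Let $B$ be a von Neumann subalgebra of a tracial von Neumann algebra
$M$, and let $R_1,\dots,R_5\in M$ be projections of trace $1/2$ such
that $B,W^*(R_1),\dots,W^*(R_5)$ are free.  Let $C_1\le C_2$ be
projections in $B$ of traces $3/8$ and $5/8$, and put
\[
S=C_2-C_1,\qquad q_j=\bigl((R_j\wedge C_2)\vee C_1\bigr)-C_1 .
\]
Then $q_1,\dots,q_5$ are free projections of normalized trace $1/2$ in
$SMS$.
\end{Lem}
\begin{proof}
By Lemma \ref{Ltwo}(i), $R_j\vee C_2=1$ and $R_j\wedge C_1=0$.  Hence
$\tau(q_j)=1/8=\tau(S)/2$.  Let $D=W^*(C_1,C_2)$.  The algebras
$W^*(D,R_j)$ are free with amalgamation over $D$, and
$q_j\in W^*(D,R_j)$.  Since $S$ is a minimal projection of $D$, the
conditional expectation onto $D$ restricts on $SMS$ to the normalized
trace, and the freeness of the $q_j$ follows.
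\end{proof}

Finally we show that no nonzero element of $M$ intertwines these
projections with a system lying in $B$.
\begin{Lem} \label{Lnone}
In the situation of Lemma \ref{Linduced}, suppose that $B$ and the
$R_j$ generate $M$.  Let $\tilde S\in B$ be a nonzero projection, and
let $p_1,\dots,p_5$ be free projections of normalized trace $1/2$ in
$\tilde SB\tilde S$.  If $Y\in SM\tilde S$ and $Yp_j\subseteq q_j$ for
all $j$, then $Y=0$.
\end{Lem}
\begin{proof}
Put $M_0=W^*(D,R_1,\dots,R_5)$, where $D=W^*(C_1,C_2)$, so that $M$ is
the amalgamated free product $M_0*_DB$.  The decomposition into
reduced words shows that, as an $M_0$-$B$-bimodule, $L^2(M)$ has the
form $L^2(M_0)\otimes_DK\otimes_DL^2(B)$ for a $D$-bimodule $K$.  As
$D\cong\mathbb C^3$, this is a direct sum of sub-bimodules of
$L^2(M_0)\otimes L^2(B)$.  Therefore the left and right
multiplications extend to a normal representation of
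$M_0\mathbin{\bar\otimes}B^{\mathrm{op}}$ on $L^2(M)$.

The $p_j$ and the $q_j$ define trace preserving embeddings $\alpha$
and $\beta$ of $W_5$ in the corners $\tilde SB\tilde S$ and $SM_0S$.
Let $L_1,\dots,L_{2m}$ be the projections of Lemma
\ref{Lnatural}(iii), and define
\[
\kappa_m=(S\otimes\tilde S)\wedge\bigwedge_{i}
\bigl(1-(S-\beta(L_i))\otimes\alpha(L_i)\bigr)
\in M_0\mathbin{\bar\otimes}B^{\mathrm{op}} .
\]
By \eqref{Enatural}, the vector $Y\in L^2(M)$ lies in the range of
$\kappa_m$.

Suppose $\xi$ is a vector in the range of $\kappa_m$, in any
representation, which is killed by every
$\beta(L_i)\otimes\alpha(L_i)$.  Then it is killed by every
$S\otimes\alpha(L_i)$.  Since the $\alpha(L_i)$ have join $\tilde S$,
it follows that $\xi=0$.  Thus $\kappa_m$ has zero meet with the
complement of $\bigvee_i\beta(L_i)\otimes\alpha(L_i)$, and so
\[
(\tau\otimes\tau)(\kappa_m)
\le\sum_i\tau(\beta(L_i))\,\tau(\alpha(L_i))\le1/2m .
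\]
We conclude that $\bigwedge_m\kappa_m=0$, and hence that $Y=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Write $M=W_n$, $H=L^2(\Gamma_n)$ and $\mathcal L=\mathcal L_n$.  Any
five of the $P_j$ generate a copy of $W_5$, and the natural
projections of that copy lie in $\mathcal L$.  Also $\mathcal L$ is
closed under joins and meets.

\emph{Construction of $T$.}
By Lemma \ref{Lnatural}, $W^*(P_1,\dots,P_5)$ contains members
$E\le F$, $L$ and $\tilde L$ of $\mathcal L$, with traces $1/4$,
$3/4$, $7/8$ and $1/8$ respectively.  Lemma \ref{Ltwo}(i) gives
\begin{equation} \label{Eangle}
\|P_iE\|<1\quad\text{and}\quad\|(1-P_i)(1-F)\|<1
\qquad\text{for all }i\ge6.
\end{equation}
In particular $P_i\wedge E=0$, the sum $P_iH+EH$ is closed, and
$P_iH+FH=H$.  Define members of $\mathcal L\cap W^*(P_1,\dots,P_6)$ by
\[
C_1=P_6\wedge L,\quad C_2=C_1\vee E,\qquad
\tilde C_2=P_6\vee\tilde L,\quad\tilde C_1=\tilde C_2\wedge F .
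\]
By Lemma \ref{Ltwo}(i) and \eqref{Eangle}, $C_1$ and $\tilde C_1$ have
trace $3/8$, while $C_2$ and $\tilde C_2$ have trace $5/8$.  Put
$S=C_2-C_1$ and $\tilde S=\tilde C_2-\tilde C_1$.

Apply Lemma \ref{Linduced} to $\tilde C_1\le\tilde C_2$ and
$P_7,\dots,P_{11}$, obtaining free projections
$p_1,\dots,p_5\le\tilde S$.  Apply it to $C_1\le C_2$ and
$P_{12},\dots,P_{16}$, obtaining free projections
$q_1,\dots,q_5\le S$.  Then $\tilde C_1+p_j$ and $C_1+q_j$ belong to
$\mathcal L$.  The algebra $B$ generated by all the $P_i$ other than
$P_{12},\dots,P_{16}$ contains $C_1$, $C_2$, $\tilde S$ and the $p_j$,
so Lemma \ref{Lnone} applies to these two systems.

Since $C_1\le P_6$, we have $\|C_1E\|<1$.  Therefore $S$ restricts to
a bounded bijection $EH\to SH$, whose inverse we denote by $\iota$.
Since $\tilde C_2\ge P_6$, we have $\tilde C_2H+FH=H$, and so $H$ is
the algebraic direct sum of $\tilde SH$ and $FH$.  Let $\pi$ be the
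bounded idempotent with range $\tilde SH$ and kernel $FH$.  It
commutes with $M'$, hence $\pi\in M$.  For $1\le j\le5$ set
\[
E_j=E\wedge(C_1+q_j),\qquad F_j=F\vee(\tilde C_1+p_j).
\]
These belong to $\mathcal L$, and
\[
E_jH=\iota(q_jH),\qquad F_jH=\pi^{-1}(p_jH),\qquad
E_j\le E\le F\le F_j .
\]

The $p_j$ and the $q_j$ define representations of the factor $W_5$ on
$\tilde SH$ and $SH$.  Two nonzero normal representations of a factor
are never disjoint, so there is a nonzero bounded operator
$U\colon\tilde SH\to SH$ with $Up_j=q_jU$ for all $j$.  Define
\[
T=\iota\,U\pi .
\]
Then $T\ne0$, and
\begin{equation} \label{ET}
TH\subseteq EH,\qquad TF=0,\qquad TF_j\subseteq E_j .
\end{equation}
As $E\le F$, we have $T^2=0$.  If $T$ left $P_6$ invariant, then
$TP_6\subseteq P_6\wedge E=0$, and $P_6H+FH=H$ would force $T=0$.
Thus $T\notin\mathcal A_n$.

Let $\mathcal K=\{Q\in\mathcal L\mid TQ\subseteq Q\}$.  This is
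$\Lat(\mathcal A_n\cup\{T\})$, so it is reflexive.  By \eqref{ET} it
contains every $Q\in\mathcal L$ which satisfies $Q\le F$, or $Q\ge E$,
or $E_j\le Q\le F_j$ for some $j$.  Put $N=W^*(\mathcal K)$ and let
$\mathbb E\colon M\to N$ be the trace preserving conditional
expectation.  We must show that $N$ contains every $P_i$.

\emph{The case $i\ge6$.}
Write $P=P_i$ and $Z=(P\vee E)-E$, so $Z\in N$.  By \eqref{Eangle}
there is a bounded operator $y\in EMZ$ such that
$PH=\{\xi+y\xi\mid\xi\in ZH\}$.  Put
\[
X=y-\mathbb E(y)\in EMZ .
\]
Set $E_0=0$ and $F_0=F$, and for $0\le j\le5$ define
\[
Q_j=(P\wedge F_j)\vee E_j,\qquad Z_j=Z\wedge F_j .
\]
Then $Q_j$ and $F_j$ lie in $\mathcal K$, so $Q_j,Z_j\in N$.  If
$\xi\in Z_jH$, then $\xi+y\xi$ lies in $P\wedge F_j$, because
$E\le F_j$.  Hence $(1-Q_j)(1+y)Z_j=0$.  Applying $\mathbb E$ to this
equation and subtracting, we obtain $(1-Q_j)XZ_j=0$.  The modular law
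and $P\wedge E=0$ give $Q_j\wedge E=E_j$, consequently
\begin{equation} \label{EX}
XZ_j\subseteq E_j\qquad(0\le j\le5).
\end{equation}

Now $ZH+FH=PH+FH=H$, so $\pi$ maps $ZH$ onto $\tilde SH$.  The kernel
of this map is $Z_0H$, on which $X$ vanishes by \eqref{EX}.  By the
open mapping theorem there is a unique bounded operator
$Y_0=EY_0\tilde S$ with $X=Y_0\pi Z$.  It commutes with $M'$, so
$Y_0\in M$.  For $1\le j\le5$ we have $\pi(Z_jH)=p_jH$, and therefore
$Y_0p_j\subseteq E_j$ by \eqref{EX}.  Thus $Y=SY_0$ satisfies
$Yp_j\subseteq q_j$, and Lemma \ref{Lnone} shows that $Y=0$.  Since
$S$ is injective on $EH$, we deduce that $X=0$.  Hence $y\in N$, and
so $P$, the range projection of $Z+y$, belongs to $N$.

\emph{The case $i\le5$.}
Again write $P=P_i$.  Choose a natural projection $C$ of trace $1/4$
in $W^*(P_7,\dots,P_{11})$.  Then $C\in\mathcal L$, and $C\in N$ by
the previous case.  It is free from $F$ and from $P\vee E$, and
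$\tau(P\vee E)\le3/4$.  By Lemma \ref{Ltwo}(i) we have $C\vee F=1$ and
$C\wedge(P\vee E)=0$.  The modular law now gives
\[
P\vee C=C\vee\bigl((P\vee C)\wedge F\bigr),\qquad
P=(P\vee C)\wedge(P\vee E).
\]
Both $(P\vee C)\wedge F$ and $P\vee E$ lie in $\mathcal K$, so
$P\in N$.

We have shown that $N=M$.  Therefore $\Alg\mathcal K$ is a reflexive
algebra with diagonal $M'$, and it contains both $\mathcal A_n$ and
$T$.  This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmain}]
Part (i) follows from Lemma \ref{Lnatural}(i).

For the other parts, regard $W_n$ as a subspace of $L^2(\Gamma_n)$,
let $\rho(x)\in W_n'$ be right multiplication by $x\in W_n$, and write
$\xi\otimes\eta$ for the operator
$\zeta\mapsto\langle\zeta,\eta\rangle\xi$.  Let $\chi_j$ be the
projection onto the closed span of the reduced words whose last letter
is $g_j$.  It commutes with $P_i$ for $i\ne j$, and it commutes with
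$P_j$ on the orthogonal complement of the span of $1$ and $g_j$.  On
that span it is $g_j\otimes g_j$, so
\[
P_j\chi_j(1-P_j)=-P_j\otimes(1-P_j),\qquad
(1-P_j)\chi_jP_j=-(1-P_j)\otimes P_j .
\]
Put $A_j=-\rho(P_j)\chi_j$.  Then $A_j$ commutes with $P_i$ for
$i\ne j$, and
\begin{equation} \label{EAj}
P_jA_j(1-P_j)=P_j\otimes(1-P_j),\qquad(1-P_j)A_jP_j=0 .
\end{equation}
In particular $A_j\in\mathcal A_n$.

Suppose $Q$ and $1-Q$ belong to $\mathcal L_n$.  Then $Q$ commutes
with $W_n'$, with $A_j$ and with $A_j^*$.  The operator
$\chi_j+A_j+A_j^*$ commutes with every $P_i$, so it lies in $W_n'$.
Hence $Q$ commutes with each $\chi_j$, and therefore with
$1-\sum_j\chi_j$, which is the projection onto the span of the
identity element of $\Gamma_n$.  As this vector is separating for
$W_n$, we see that $Q$ is a scalar.  This proves (ii).

Now let $\mathcal B$ and $A$ be as in (iii).  Given finitely many
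vectors $\xi\in L^2(\Gamma_n)$, there are projections $e\in W_n$ of
trace arbitrarily close to 1 such that each $\xi e$ lies in $W_n$.
Thus we may choose such $e$ so that the operator
$A_e=\rho(e)A\rho(e)\in\mathcal B$ satisfies
\[
(1-P_j)A_eP_j=\sum_lx_{jl}\otimes y_{jl}\qquad(1\le j\le n),
\]
where the sums are finite, $x_{jl}\in(1-P_j)W_n$ and
$y_{jl}\in P_jW_n$.  Put
\[
R=\sum_{j,l}\rho(y_{jl})A_j\rho(x_{jl})^*\in\mathcal A_n .
\]
By \eqref{EAj} we have $(1-P_j)R^*P_j=(1-P_j)A_eP_j$ for every $j$, so
$A_e-R^*\in\mathcal A_n$.  It follows that $R$ and $R^*$ both belong
to $\mathcal B$, hence $R^*\in W_n'$ and $A_e\in\mathcal A_n$.
Finally $A_e$ tends weakly to $A$ as $\tau(e)\to1$, and $\mathcal A_n$
is weakly closed, so $A\in\mathcal A_n$.
\end{proof}

\end{document}
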